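# ON THE FLATNESS OF HOPF–GALOIS EXTENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a Hopf–Galois extension over a field need not be flat. An explicit example is given in which the Hopf algebra is commutative, the algebra is affine and noetherian, and the subalgebra of coinvariants is four-dimensional. Next, the Hopf algebras $H$ with bijective antipode for which all $H$-Galois extensions are flat are characterised by a lifting property of tensor products of comodules. Every other such $H$ is shown to have a Galois extension that is flat on exactly one side, and one that is flat on neither side. The lifting property is shown to fail for all non-trivial connected Hopf algebras in characteristic zero. For an affine group scheme $G$ of finite type over an algebraically closed field, it is proven that all $\mathcal O(G)$-Galois extensions are flat if and only if $G^\circ_{\rm red}$ is reductive.

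## 1. Introduction

A Hopf–Galois extension $B\subseteq A$ is defined by the bijectivity of a single map, and the definition makes no reference to flatness. Flatness is what connects it with descent. Doi and Takeuchi [6] showed that if $A$ is Galois and flat over $B$, then every relative Hopf module is induced from its coinvariants. Schneider [16] showed that faithful flatness gives an equivalence of categories, and that it is a left-right symmetric condition when the antipode is bijective (see [14], [15] for reviews and extensions).

Faithful flatness does not follow from the Galois condition, as was seen already by Kreimer and Takeuchi [10]. Flatness, on the other hand, is automatic for finite-dimensional Hopf algebras [10] and, more generally, for co-Frobenius ones [1]. Beyond this class it has been carried as a separate hypothesis. Skryabin's Hopf algebras that are not flat over a Hopf subalgebra [17] provide non-flat Galois extensions whose structure object is a quotient coalgebra. To our knowledge it has not been decided whether an extension which is Galois for a *Hopf algebra* over a field must be flat, nor whether its flatness is left-right symmetric.

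The aim of this paper is to answer both questions in the negative, and to determine which Hopf algebras with bijective antipode are responsible. The first counterexample (Example 2.4) is a ring-theoretic form of Beilinson's resolution of the diagonal of the projective line [2]. The general answer is Theorem 3.5. It says that all $H$-Galois extensions are flat precisely when $H$ has a certain lifting property, which concerns finite-dimensional comodules only. When this property fails, we attach to the failure an algebra of Toeplitz type, modelled on Pimsner's construction [12], which is Galois and flat on one side only.

We then decide the lifting property for connected Hopf algebras in characteristic zero (Proposition 4.2) and for affine group schemes (Theorem 5.2). In particular, Galois extensions for reductive groups in positive characteristic are always flat, although the corresponding Hopf algebras are in general not co-Frobenius.

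**Notation.** All vector spaces are over a field $k$, and $U^\vee$ is the linear dual of $U$. Throughout, $H$ is a Hopf algebra with bijective antipode $S$. Comodules are right comodules, with coaction $\rho(v)=v_{(0)}\otimes v_{(1)}$, and $M^{coH}$ is the space of coinvariants of $M$.

For an $H$-comodule algebra $A$ we denote by $\mathbf M^H_A$ (resp. ${}_A\mathbf M^H$) the category of comodules with a colinear right (resp. left) action of $A$. The algebra $A^{op}$ is an $H^{op}$-comodule algebra, and ${}_A\mathbf M^H=\mathbf M^{H^{op}}_{A^{op}}$.

If $V$ is a finite-dimensional comodule, then $V^*$ and ${}^*V$ are the comodule structures on $V^\vee$ for which the evaluations $V^*\otimes V\to k$ and $V\otimes{}^*V\to k$ are colinear. Since $S$ is bijective, every finite-dimensional comodule is of either form. We fix a set $\mathcal V$ of representatives of the non-zero finite-dimensional comodules.

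## 2. Flat and non-flat Galois extensions

In this section we recall the relationship between flatness and generators, and give the first example.

**Definition 2.1.** Let $A$ be an $H$-comodule algebra and $B=A^{coH}$. Then $A$ is an *$H$-Galois extension* of $B$ if the map
$$can:A\otimes_BA\to A\otimes H,\qquad a\otimes a'\mapsto aa'_{(0)}\otimes a'_{(1)},$$
is bijective. It is *left* (resp. *right*) *flat* if $A$ is a flat left (resp. right) $B$-module.

Put $can'(a\otimes a')=a_{(0)}a'\otimes a_{(1)}$. Then $can'=\theta\circ can$, where $\theta(a\otimes h)=a_{(0)}\otimes a_{(1)}S(h)$. The map $\theta$ has the inverse $a\otimes h\mapsto a_{(0)}\otimes S^{-1}(h)a_{(1)}$. Hence $A$ is $H$-Galois if and only if $A^{op}$ is $H^{op}$-Galois.

The following is [5, 28.19] applied to the coring $A\otimes H$ (cf. [6, 2.11]). The second statement is the first one for $A^{op}$.

**Theorem 2.2.** *An $H$-comodule algebra $A$ is a left flat $H$-Galois extension if and only if $A$ is a generator of $\mathbf M_A^H$. It is a right flat $H$-Galois extension if and only if $A$ is a generator of ${}_A\mathbf M^H$.*

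**Lemma 2.3.** *$A$ is a generator of $\mathbf M^H_A$ if and only if, for every finite-dimensional comodule $U$, there are finitely many colinear maps $z_s:U\to A$ and linear maps $a_s:U^\vee\to A$ such that*
$$\sum_s z_s(u)\,a_s(\varphi)=\varphi(u)1\qquad\text{for all }u\in U,\ \varphi\in U^\vee. \tag{2.1}$$
*The same criterion, with $a_s(\varphi)z_s(u)$ in place of $z_s(u)a_s(\varphi)$, holds for ${}_A\mathbf M^H$.*

*Proof.* Morphisms $A\to M$ in $\mathbf M^H_A$ correspond to elements of $M^{coH}$. Thus $A$ is a generator if and only if $M=M^{coH}A$ for all $M$. The functor $V\mapsto V\otimes A$ is left adjoint to the forgetful functor from $\mathbf M^H_A$ to comodules [4, Corollary 3.7], so every $M$ is a quotient of a direct sum of objects $V\otimes A$ with $V$ finite-dimensional. It suffices to test these objects.

Let $v_i$ and $v^i$ be dual bases of $V$ and $U=V^*$. An element $\sum_i v_i\otimes z(v^i)$ is coinvariant if and only if $z:U\to A$ is colinear. Hence all the elements $v_j\otimes1$ lie in $(V\otimes A)^{coH}A$ if and only if there are colinear maps $z_s$ and elements $a_{sj}\in A$ with $\sum_sz_s(v^i)a_{sj}=\delta_{ij}1$. This is (2.1). The last statement follows by passing to $A^{op}$. □

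**Example 2.4.** Let $R=\mathcal O(SL_2)=k[a,b,c,d]/(ad-bc-1)$, and let $H=R/(c)$ be the Hopf algebra of the upper triangular subgroup. Denote by $g$ the image of $a$ in $H$; it is group-like. The algebra $R$ is an $H$-comodule algebra by right translations, and so is $A=M_2(R)$, with
$$\rho(re_{ij})=r_{(0)}e_{ij}\otimes r_{(1)}g^{\,i-j}.$$
Then $A$ is an $H$-Galois extension of the four-dimensional algebra
$$B=ke_{11}\oplus ke_{22}\oplus(ka\oplus kc)e_{12},$$
and it is neither left nor right flat.

*Proof.* The elements $r\in R$ with $\rho(r)=r\otimes g^n$ are the forms of degree $n$ in $a$ and $c$. In particular there are none, apart from $0$, for $n<0$. This gives $A^{coH}=B$.

The space $A\otimes_BA$ is the direct sum of the four $R\otimes R$-modules $Q_{ij}=e_{ii}A\otimes_BAe_{jj}$. Tensoring over $ke_{11}\oplus ke_{22}$ instead of $B$ would give the free module on $\xi_1=e_{i1}\otimes e_{1j}$ and $\xi_2=e_{i2}\otimes e_{2j}$. The remaining two basis elements of $B$ impose the relations
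$$(a\otimes1)\xi_2=(1\otimes a)\xi_1,\qquad (c\otimes1)\xi_2=(1\otimes c)\xi_1.$$
Since $ad-bc=1$, these are equivalent to
$$\xi_2=(d\otimes a-b\otimes c)\xi_1,\qquad (a\otimes c-c\otimes a)\xi_1=0.$$
Therefore $Q_{ij}\cong (R\otimes R)/(a\otimes c-c\otimes a)$.

The algebra automorphism $r\otimes r'\mapsto (r\otimes 1)\Delta(r')$ of $R\otimes R$ sends $a\otimes c-c\otimes a$ to $1\otimes c$. It thus induces an isomorphism $Q_{ij}\to R\otimes H$. The restriction of $can$ to $Q_{ij}$ is this isomorphism followed by $r\otimes h\mapsto re_{ij}\otimes hg^{1-j}$. Hence $can$ is bijective.

Finally, let $I=(ka\oplus kc)e_{12}$. As a right $B$-module, $I$ is a sum of two copies of $e_{22}B$, so that $I\otimes_BA\cong(ka\oplus kc)\otimes e_{22}A$. The element
$$ae_{12}\otimes ce_{22}-ce_{12}\otimes ae_{22}$$
of $I\otimes_BA$ is therefore non-zero, while its image in $A$ is zero. Thus $A$ is not left flat. As a left module, $I$ is a sum of two copies of $Be_{11}$, and the element $ce_{11}\otimes ae_{12}-ae_{11}\otimes ce_{12}$ shows in the same way that $A$ is not right flat. □

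**Remark 2.5.** In Example 2.4, $B$ is the endomorphism algebra of the bundle $\mathcal O\oplus\mathcal O(1)$ on the projective line, and the presentation of $Q_{ij}$ is the pull-back of the resolution in [2]. For $V=kg^2$ one finds $(V\otimes A)^{coH}=0$. So a non-zero Hopf module over a Galois extension may have no coinvariants, and the flatness hypothesis in [6, 2.11] cannot be omitted.

## 3. The lifting property

In this section we determine the Hopf algebras all of whose Galois extensions are flat.

By a *system of covers* for $H$ we mean a family of surjective colinear maps $f_V:Y_V\to V$, $V\in\mathcal V$, with $Y_V$ finite-dimensional. For a word $w=(V_1,\dots,V_n)$ in $\mathcal V$ we write
$$V_w=V_1\otimes\dots\otimes V_n,\qquad Y_w=Y_{V_1}\otimes\dots\otimes Y_{V_n},\qquad f_w=f_{V_1}\otimes\dots\otimes f_{V_n}.$$
The empty word is allowed, and its $f_w$ is the identity map of $k$.

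**Definition 3.1.** The Hopf algebra $H$ has the *lifting property* if, for every system of covers, every finite-dimensional comodule $U$ and every non-zero $u\in U$, there are a word $w$ and a colinear map $\sigma:U\to Y_w$ such that $f_w\sigma(u)\neq0$.

Passing to $H^{op}$ only reverses the words. Thus $H$ has the lifting property if and only if $H^{op}$ has it.

**Example 3.2.** A co-Frobenius Hopf algebra has the lifting property. Indeed, $U$ embeds in a finite-dimensional projective comodule $P$ [11], and $f_P$ splits. This applies in particular to cosemisimple and to finite-dimensional Hopf algebras.

**Proposition 3.3.** *If $H$ has the lifting property, then every $H$-Galois extension $A$ is left and right flat.*

*Proof.* We first use $A$ to construct a system of covers. Let $H$ coact on $A\otimes A$ through the first factor, and on $A\otimes H$ through $\Delta$. Then $a\otimes a'\mapsto a_{(0)}a'\otimes a_{(1)}$ is a colinear surjection $A\otimes A\to A\otimes H$.

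Take $V\in\mathcal V$ and a basis $v^1,\dots,v^m$ of $V^\vee$. The map $v\mapsto(1\otimes v^i(v_{(0)})v_{(1)})_i$ embeds $V$ in $(A\otimes H)^m$. Choose a finite-dimensional subcomodule $Y_V\subseteq(A\otimes A)^m$ whose image is this copy of $V$, and let $f_V:Y_V\to V$ be the resulting surjection.

There are finitely many linearly independent $b_l\in A$ such that every $y\in Y_V$ has the form $\big(\sum_l\alpha_{il}(y)\otimes b_l\big)_i$. The maps $\alpha_{il}:Y_V\to A$ are colinear. Applying the counit to the image of $y$ in $(A\otimes H)^m$ gives $\sum_l\alpha_{il}(y)b_l=v^i(f_Vy)1$. Define $\beta_{il}:V^\vee\to A$ by $\beta_{il}(v^j)=\delta_{ij}b_l$, and write $s$ for the pair $(i,l)$. Then
$$\sum_s\alpha_s(y)\beta_s(\varphi)=\varphi(f_Vy)1\qquad\text{for all }y\in Y_V,\ \varphi\in V^\vee. \tag{3.1}$$

For a word $w$ of length $n$ and $\mathbf s=(s_1,\dots,s_n)$ put
$$\alpha_{\mathbf s}(y_1\otimes\dots\otimes y_n)=\alpha_{s_1}(y_1)\cdots\alpha_{s_n}(y_n),\qquad \beta_{\mathbf s}(\varphi_1\otimes\dots\otimes\varphi_n)=\beta_{s_n}(\varphi_n)\cdots\beta_{s_1}(\varphi_1).$$
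The maps $\alpha_{\mathbf s}:Y_w\to A$ are colinear. Summing first over $s_n$, then over $s_{n-1}$, and so on, we see that (3.1) holds for $f_w$ as well.

Now let $U$ be a finite-dimensional comodule. By the lifting property there are finitely many colinear maps $\sigma_r:U\to Y_{w_r}$ such that the maps $f_{w_r}\sigma_r$ have no non-zero vector in their common kernel. Hence there are linear maps $\tau_r:U^\vee\to V_{w_r}^\vee$ with $\varphi=\sum_r\tau_r(\varphi)\circ f_{w_r}\sigma_r$ for all $\varphi\in U^\vee$. Then
$$\sum_{r,\mathbf s}\alpha_{\mathbf s}(\sigma_ru)\,\beta_{\mathbf s}(\tau_r\varphi)=\varphi(u)1,$$
which is (2.1). By Lemma 2.3 and Theorem 2.2, $A$ is left flat. The same argument for $A^{op}$ and $H^{op}$ gives right flatness. □

**Proposition 3.4.** *If $H$ does not have the lifting property, then there is an $H$-Galois extension which is right flat but not left flat.*

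*Proof.* Fix a system of covers, a comodule $U$ and $0\ne u\in U$ such that $f_w\sigma(u)=0$ for all words $w$ and all colinear $\sigma:U\to Y_w$. Put
$$X=\bigoplus_{V\in\mathcal V}V,\qquad Y=\bigoplus_{V\in\mathcal V}Y_V,\qquad Z=\bigoplus_{V\in\mathcal V}{}^*V,\qquad f=\bigoplus_{V\in\mathcal V}f_V:Y\to X.$$
Let $\langle\ ,\ \rangle:X\otimes Z\to k$ be the colinear pairing which is the evaluation on each $V\otimes{}^*V$ and is zero on the other summands. Define
$$A=T(Y\oplus Z)\big/\big(y\zeta-\langle fy,\zeta\rangle1\ :\ y\in Y,\ \zeta\in Z\big).$$
The relations span a subcomodule of the tensor algebra, so $A$ is an $H$-comodule algebra.

For $V\in\mathcal V$, let $z:{}^*V\to A$ be the obvious colinear map. Let $a:V\to A$ be induced by a linear section of $f_V$. Then $a(v)z(\zeta)=\zeta(v)1$ for all $v\in V$ and $\zeta\in{}^*V$. By Lemma 2.3, $A$ is a generator of ${}_A\mathbf M^H$. By Theorem 2.2, it is a right flat $H$-Galois extension.

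Next, $T(Y)=\bigoplus_wY_w$ is a right $A$-module. An element $y\in Y$ acts by right multiplication, and $\zeta\in Z$ acts by
$$1\cdot\zeta=0,\qquad (y_1\otimes\dots\otimes y_n)\cdot\zeta=\langle fy_n,\zeta\rangle\, y_1\otimes\dots\otimes y_{n-1}.$$
These operations are colinear and satisfy the defining relations, so $T(Y)$ is an object of $\mathbf M_A^H$. In the same way $T(X)$ is an object of $\mathbf M^H_A$, with $y$ acting as right multiplication by $fy$. The map $T(f):T(Y)\to T(X)$ is a morphism.

Suppose that $A$ is left flat. By Theorem 2.2 and Lemma 2.3, applied with a functional $\varphi$ such that $\varphi(u)=1$, we can write $1=\sum_sz_s(u)a_s$ with colinear maps $z_s:U\to A$ and $a_s\in A$. The maps
$$\sigma_s:U\to T(Y),\qquad u'\mapsto1\cdot z_s(u'),$$
are colinear, and so are their components $U\to Y_w$. By the choice of $u$ we have $T(f)\sigma_s(u)=0$ for all $s$. Hence in $T(X)$
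$$1=T(f)\Big(\sum_s\sigma_s(u)\cdot a_s\Big)=\sum_sT(f)\sigma_s(u)\cdot a_s=0,$$
a contradiction. □

**Theorem 3.5.** *For a Hopf algebra $H$ with bijective antipode the following are equivalent:*

*(1) $H$ has the lifting property.*

*(2) Every $H$-Galois extension is left and right flat.*

*(3) Every right flat $H$-Galois extension is left flat.*

*(4) Every $H$-Galois extension is flat on at least one side.*

*Proof.* Proposition 3.3 gives (1) ⇒ (2), and (2) implies both (3) and (4).

Assume that (1) fails. Proposition 3.4 provides a Galois extension $B\subseteq A$ which violates (3). The lifting property fails for $H^{op}$ too. Applying Proposition 3.4 to $H^{op}$ and taking opposite algebras, we obtain an $H$-Galois extension $B'\subseteq A'$ which is not right flat. The canonical map of $B\times B'\subseteq A\times A'$ is the product of the two canonical maps. This extension is therefore $H$-Galois, and it is flat on neither side, so (4) fails. □

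The next lemma transfers the lifting property to quotient Hopf algebras.

**Lemma 3.6.** *Let $H\to K$ be a surjective map of Hopf algebras with bijective antipodes. Assume that the functor $-\square_KH$ is exact, and that every finite-dimensional $K$-comodule embeds in the restriction of a finite-dimensional $H$-comodule. If $H$ has the lifting property, then so has $K$.*

*Proof.* Let a system of covers for $K$ be given. It provides, for every non-zero finite-dimensional $H$-comodule $V$, a $K$-colinear surjection $g_V:Z_V\to V$. By exactness, the map $Z_V\square_KH\to V\square_KH$ is onto. Its target contains $V$ by means of the coaction.

Choose a finite-dimensional $H$-subcomodule $Y_V\subseteq Z_V\square_KH$ whose image is this copy of $V$. The resulting maps $f_V:Y_V\to V$ form a system of covers for $H$. Each $f_V$ is the composite of $g_V$ with the $K$-colinear map $\mathrm{id}\otimes\varepsilon:Y_V\to Z_V$. Hence every $f_w$ factors $K$-colinearly through $g_w$.

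Given a finite-dimensional $K$-comodule $U$ and $0\neq u\in U$, embed $U$ in a finite-dimensional $H$-comodule $U'$. Choose an $H$-colinear map $\sigma:U'\to Y_w$ with $f_w\sigma(u)\ne0$. Then $U\to U'\to Y_w\to Z_w$ is the required map. □

## 4. Connected Hopf algebras

In this section we give two obstructions to the lifting property. For a primitive element $t$ with linearly independent powers, $P_N$ denotes the subcomodule spanned by $1,t,\dots,t^N$. In both proofs we take $U=P_1$ and $u=1$. A colinear map $P_1\to k$ vanishes at $1$, so only non-empty words need to be considered.

**Proposition 4.1.** *Over any field, the Hopf algebra $k[t]$ with $t$ primitive does not have the lifting property.*

*Proof.* For a finite-dimensional comodule $M$, let $\deg M$ be the largest degree of its matrix coefficients. Then $\deg M^*=\deg M$ and $\deg(M\otimes M')\le\deg M+\deg M'$.

Let $q_N:P_N^*\to k$ be the evaluation at $1$, which is a colinear surjection. Put $Z=P_{N_1}^*\otimes\dots\otimes P_{N_n}^*$ and $q=q_{N_1}\otimes\dots\otimes q_{N_n}$. For $z\in Z$, the polynomial
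$$z\big((t-s)^{N_1}\otimes\dots\otimes(t-s)^{N_n}\big)$$
in the variable $s$ is a matrix coefficient of the subcomodule generated by $z$. Its term of degree $\sum N_i$ is $q(z)(-s)^{\sum N_i}$. Consequently,
$$\deg M\ge\sum_iN_i\quad\text{whenever there is a colinear map }\tau:M\to Z\text{ with }q\tau\neq0. \tag{4.1}$$

Take $Y_V=V\otimes P^*_{\deg V+2}$ and $f_V=\mathrm{id}\otimes q_{\deg V+2}$. Let $w=(V_1,\dots,V_n)$ with $n\geq1$, and put $N_i=\deg V_i+2$. Since $k[t]$ is commutative, we may identify $Y_w$ with $V_w\otimes Z$ and $f_w$ with $\mathrm{id}\otimes q$.

A colinear map $\sigma:P_1\to Y_w$ with $f_w\sigma\neq0$ would give a colinear map $\tau:V_w^*\otimes P_1\to Z$ with $q\tau\ne0$. But
$$\deg(V_w^*\otimes P_1)\le\sum_i\deg V_i+1<\sum_iN_i,$$
which contradicts (4.1). □

**Proposition 4.2.** *If $\operatorname{char}k=0$, then no connected Hopf algebra $H\neq k$ has the lifting property.*

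*Proof.* Choose a non-zero primitive element $t\in H$. Its powers are linearly independent. Choose $\lambda\in H^\vee$ with $\lambda(1)=0$ and $\lambda(t)=1$, and let it act on comodules by $\lambda m=m_{(0)}\lambda(m_{(1)})$.

Since $H$ is connected, every $V\in\mathcal V$ has a filtration by subcomodules
$$0=V_{-1}\subseteq V_0\subseteq\dots\subseteq V_{d(V)}=V$$
with trivial successive quotients. We filter $P_N$ by the degree in $t$, and give tensor products the product filtration. On each of these comodules $\lambda$ lowers the filtration, so it induces an operator $D$ of degree $-1$ on the associated graded space. On a tensor product this operator is $D\otimes1+1\otimes D$, because the remaining terms lower the filtration by at least two. On $\operatorname{gr}P_N$ it is $d/dt$.

Put $N(V)=3d(V)+2$ and $Y_V=P_{N(V)}\otimes V$. Let $f_V$ be the map which takes the coefficient of $t^{N(V)}$. For a word $w=(V_1,\dots,V_n)$ with $n\ge1$, set $d=\sum d(V_i)$ and $N=\sum N(V_i)=3d+2n$.

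Suppose that $\sigma:P_1\to Y_w$ is colinear and that $y\in\sigma(P_1)$ satisfies $f_w(y)\neq0$. The map $f_w$ vanishes in filtration degrees below $N$, so the leading term $\bar y\in\operatorname{gr}Y_w$ has degree at least $N$. Also $\lambda^2y=0$, whence $D^2\bar y=0$.

Write $D=D'+D''$, where $D'$ acts on the factors $\operatorname{gr}P_{N(V_i)}$ and $D''$ acts on the factors $\operatorname{gr}V_i$. These operators commute and $(D'')^{d+1}=0$. Therefore
$$(D')^{d+2}\bar y=(D-D'')^{d+2}\bar y=0. \tag{4.2}$$

Some non-zero component of $\bar y$ has total degree $e\ge N-d$ in the factors $\operatorname{gr}P_{N(V_i)}$, and (4.2) holds for this component separately. The tensor product of these factors is an $\mathfrak{sl}_2$-module in which $D'$ is the lowering operator and degree $e$ corresponds to weight $2e-N$. Hence $(D')^{2e-N}$ is injective in degree $e$. Since $2e-N\ge N-2d\ge d+2$, this contradicts (4.2). □

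**Corollary 4.3.** *Let $H$ be $k[t]$, or let $\operatorname{char}k=0$ and let $H\neq k$ be a connected Hopf algebra, for instance the enveloping algebra of a non-zero Lie algebra. Then there is an $H$-Galois extension which is flat on exactly one side, and one which is flat on neither side.*

*Proof.* Combine Propositions 4.1 and 4.2 with Theorem 3.5. □

## 5. Affine group schemes

In this section $k$ is algebraically closed and all group schemes are affine of finite type. We identify $\mathcal O(G)$-comodules with $G$-modules.

Let $L$ be a closed subgroup scheme of $G$ such that $G/L$ is affine. The induced module $M\square_{\mathcal O(L)}\mathcal O(G)$ is the space of sections of the sheaf on $G/L$ associated to $M$ [9, I.5.12]. Hence induction is exact, and the evaluation map from the induced module to $M$ is onto. In particular, every finite-dimensional $L$-module is a quotient of a finite-dimensional $G$-module and, by duality, also a submodule of one. Lemma 3.6 now gives:
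$$\text{if }G/L\text{ is affine and }\mathcal O(G)\text{ has the lifting property, then so has }\mathcal O(L). \tag{5.1}$$

The use of Steinberg modules in the next proof goes back to Haboush [8]. For their role in splitting exact sequences see also [3].

**Proposition 5.1.** *For $N\geq2$, the Hopf algebra $\mathcal O(SL_N)$ has the lifting property.*

*Proof.* In characteristic zero this is Example 3.2, so let $\operatorname{char}k=p>0$. We use three facts about tilting modules (see [7] and [9, Chapter II.E]):

- Tensor products of tilting modules are tilting.
- $\mathrm{Ext}^1$ between two tilting modules vanishes.
- Every tilting module is a summand of a finite direct sum of tensor powers of $V=\bigoplus_{i=1}^{N-1}\Lambda^ik^N$.

Let $\rho_0$ be the half-sum of the positive roots, and let $St_r=H^0((p^r-1)\rho_0)$ be the Steinberg module. It is self-dual. For any finite-dimensional module $M$, the module $St_r\otimes M$ is tilting for all large $r$. Indeed, once $(p^r-1)\rho_0+\mu$ is dominant for all weights $\mu$ of $M$, the tensor identity and Kempf's vanishing theorem give $St_r\otimes M$ a good filtration. The same applies to its dual $St_r\otimes M^*$.

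Let a system of covers and a finite-dimensional module $U$ be given. We need only the cover $f:Y\to V$ of the module $V$ above. Choose $X=St_r$ so that $X\otimes V$, $X\otimes\ker f$ and $X\otimes U$ are all tilting. Then $X\otimes f$ splits. Splitting one factor at a time, we see that $X\otimes f^{\otimes n}$ splits for every $n$.

A module map $X\otimes M\to V^{\otimes n}$ is the same as a module map $M\to X^*\otimes V^{\otimes n}$, and $X^*\cong X$. It follows that every module map $X\otimes M\to V^{\otimes n}$ factors through $f^{\otimes n}$.

The coevaluation embeds $U$ in $T=X\otimes X^*\otimes U$, and $T$ is tilting. Hence for $0\ne u\in U$ some module map $T\to V^{\otimes n}$ does not vanish at $u$. By the previous paragraph this map factors through $f^{\otimes n}$, as required. □

**Theorem 5.2.** *Let $G$ be an affine group scheme of finite type over an algebraically closed field of any characteristic. The following are equivalent:*

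*(1) The group $G^\circ_{\rm red}$ is reductive.*

*(2) Every $\mathcal O(G)$-Galois extension is left and right flat.*

*(3) Every right flat $\mathcal O(G)$-Galois extension is left flat.*

*(4) Every $\mathcal O(G)$-Galois extension is flat on at least one side.*

*Proof.* By Theorem 3.5 it suffices to show that (1) is equivalent to the lifting property of $\mathcal O(G)$.

Assume (1), and embed $G$ in some $SL_N$. The quotient $SL_N/G^\circ_{\rm red}$ is affine by [13]. It maps onto $SL_N/G$ by a finite morphism, so $SL_N/G$ is affine by Chevalley's theorem. Proposition 5.1 and (5.1) give the lifting property.

Conversely, suppose that the unipotent radical $W$ of $G^\circ_{\rm red}$ is non-trivial. Choose a central subgroup $L\cong\mathbb G_a$ of $W$. In the chain
$$L\subseteq W\subseteq G^\circ_{\rm red}\subseteq G$$
the first two quotients are affine groups and the last one is a finite scheme. If $\mathcal O(G)$ had the lifting property, three applications of (5.1) would give it for $\mathcal O(L)=k[t]$. This contradicts Proposition 4.1. □

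**Remark 5.3.** In positive characteristic $\mathcal O(SL_N)$, $N\geq 2$, has no non-zero integral [18]. Thus the lifting property is strictly weaker than being co-Frobenius, and the flatness asserted in Theorem 5.2 is not covered by [1].
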